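\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Met}{\operatorname{\bf Met}}
\newcommand{\CMet}{\operatorname{\bf CMet}}
\newcommand{\Spc}{\operatorname{\bf Sp}}
\newcommand{\id}{\operatorname{id}}
\newcommand\ca{\mathcal A}
\newcommand\cc{\mathcal C}
\newcommand\cd{\mathcal D}
\newcommand\ck{\mathcal K}
\newcommand\cv{\mathcal V}
\newcommand\cw{\mathcal W}
\newcommand\cx{\mathcal X}
\newcommand\var{\varepsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{birk}[theorem]{Birkhoff Variety Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{exs}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}
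\numberwithin{equation}{section}

\begin{document}

\title[Basic and complete varieties as categories]{Which Categories are Basic or Complete Varieties of Quantitative Algebras?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek characterized the $1$-basic varieties of quantitative algebras as metric-enriched categories. We prove a characterization that also covers the $c$-basic varieties of Mardare, Panangaden and Plotkin, varieties of complete algebras, and varieties whose operations have metric spaces as arities. It rests on the concept of a liftable subcongruence. The arities determine the quotients for which the generator must be projective, and the contexts of the equations determine the subcongruences which must be effective. In the $1$-basic case the only colimits needed are ordinary copowers of a strong generator and colimits of kernel diagrams, and the latter cannot be left out. We also answer two open problems of Ad\'amek: Birkhoff's theorem holds for complete quantitative algebras, and the $\aleph_0$-basic monads on metric spaces are not characterized by preserving surjections and directed colimits of split monomorphisms.
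\end{abstract}

\maketitle

\section{Introduction}

Mardare et al.\ \cite{MPP16,MPP17} present classes of quantitative algebras by equations $s=_\var t$, possibly under hypotheses bounding the distances of the variables. When there are no hypotheses, the class is called a $1$-basic variety. Ad\'amek \cite{A} proved an analogue of Lawvere's theorem \cite{L} for that case: up to equivalence, these varieties are the metric-enriched categories having reflexive coequalizers, effective subcongruences and a subvarietal generator. We recall this in Section 2.

Much of quantitative algebra lies outside the scope of that theorem. The axiom describing the Kantorovich distance of probability distributions has hypotheses, and its models are not equivalent to any $1$-basic variety (Example \ref{E:kant}). For algebras on complete spaces, quotients need not be surjective, and the free algebra on one generator need not be projective. Finally, one also uses operations whose arities are metric spaces \cite{FMS,MGR}. We give one characterization which covers hypotheses, completeness and metric arities (the last one over arbitrary metric spaces only).

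We fix a class $\ca$ of spaces serving as arities, and a class $\cc\supseteq\ca$ of spaces serving as contexts of equations. Given an object $G$, each subcongruence on $X$ yields a pseudometric on the hom-space $\ck(G,X)$, and thus a quotient space. We call the subcongruence \emph{$\cx$-liftable} if maps from spaces of the class $\cx$ into that quotient lift to $\ck(G,X)$. Our main result (Theorem \ref{T:main}) states that varieties are the categories with $\var$-kernel pairs and a suitably small strong generator $G$ (having the appropriate tensors) such that

(1) the $\ca$-liftable kernel diagrams have colimits for which $G$ is projective, and

(2) the $\cc$-liftable subcongruences are effective.

For finite discrete arities and contexts every subcongruence is liftable, and we obtain Ad\'amek's theorem with weaker assumptions on the generator and on colimits (Corollary \ref{C:one}). Other instances characterize the $c$-basic varieties (Corollary \ref{C:basic}) and the varieties of complete algebras (Corollary \ref{C:complete}).

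As an application we show that the hierarchy given by the size of finite contexts is strict, even up to equivalence of categories (Corollary \ref{C:strict}). We further show that the assumption on colimits in Ad\'amek's theorem cannot be dropped, even in the presence of finite limits (Example \ref{E:sharp}). Two problems posed in \cite{A2} are settled along the way. The one on Birkhoff's theorem for complete algebras has an affirmative answer (Theorem \ref{T:birk}), and the one on $\aleph_0$-basic monads has a negative answer (Example \ref{E:monad}).

\vspace{4mm}
\textbf{Related work}

Subcongruences, kernel diagrams and subregular epimorphisms come from \cite{A}; for a general theory of enriched kernels see Bourke and Garner \cite{BG}. From \cite{L} and \cite{A} we also take the plan of the proof: use morphisms out of the generator as operations, and then apply a Birkhoff theorem. Strong generators were used for classical and ordered algebras in \cite{AR,A1}, and \cite{A1} shows that coequalizers of kernel pairs suffice in the classical case.

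The covers we work with generalize the $c$-reflexive homomorphisms of \cite{MPP17}. For finitary algebras on metric spaces the corresponding Birkhoff theorem is due to Mardare et al.\ \cite{MPP17} and Milius and Urbat \cite{MU}; see also \cite{JMU} and \cite{R}. Our proof of its extension adapts Birkhoff's classical argument. The partially defined terms are those of Ford et al.\ \cite{FMS}. Asking for quotients only of those relations which a functor splits is the idea behind Duskin's monadicity theorem \cite{D}, and liftability is a version of it graded by a class of spaces. Dagnino and Pasquali \cite{DP} describe algebras over metric spaces in a different way, as quotient completions of relational doctrines.

\section{Subcongruences and $1$-Basic Varieties}

This section fixes the terminology, which is mostly that of \cite{A}, and states the theorem we are going to extend.

\begin{assump}
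$\Met$ is the category of metric spaces (with $\infty$ admitted as a distance) and nonexpanding maps, and $\CMet$ is its full subcategory of complete spaces. Sets are identified with \emph{discrete} spaces, in which distinct points have distance $\infty$. Products carry the supremum metric, and so does the space $[M,X]$ of nonexpanding maps. In a coproduct, points of distinct summands have distance $\infty$.

All categories, functors and equivalences are enriched over $\Met$. Thus hom-sets are metric spaces, and composition is nonexpanding in each variable. Unless stated otherwise, $\var$ and $\delta$ range over $[0,\infty)$.
\end{assump}

\begin{defi}
(1) A \emph{relation} on $X$ is a pair $l,r\colon R\to X$ such that
$$d(u,v)=\max\{d(l\cdot u,l\cdot v),\,d(r\cdot u,r\cdot v)\}\quad\text{for all } u,v\colon S\to R.$$
For $x,y\colon S\to X$ we write $x\mathrel{R}y$ if $(x,y)$ factorizes through $(l,r)$.

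(2) Let $\var\in[0,\infty]$. An \emph{$\var$-kernel pair} of $f\colon X\to Y$ is a relation $R_\var$ on $X$ such that $x\mathrel{R_\var}y$ iff $d(f\cdot x,f\cdot y)\le\var$. For $\var=\infty$ this is the product $X\times X$. A category \emph{has metric kernels} if these pairs exist for all $f$ and all $\var\in[0,\infty]$. The family $(R_\var)_{\var<\infty}$ is the \emph{kernel diagram} of $f$.

(3) A \emph{subcongruence} $R$ on $X$ is a family of relations $l_\var,r_\var\colon R_\var\to X$ such that for all $x,y,z\colon S\to X$:

\quad(a) $d(x,y)\le\var$ implies $x\mathrel{R_\var}y$;

\quad(b) $x\mathrel{R_\var}y$ implies $y\mathrel{R_\var}x$;

\quad(c) $x\mathrel{R_\var}y$ and $y\mathrel{R_\delta}z$ imply $x\mathrel{R_{\var+\delta}}z$;

\quad(d) if $x\mathrel{R_\delta}y$ for all $\delta>\var$, then $x\mathrel{R_\var}y$.

\noindent Kernel diagrams are subcongruences; they are called the \emph{effective} ones.
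\end{defi}

By (a) and (c) we have unique connecting morphisms $R_\var\to R_\delta$ for $\var\le\delta$, and (d) is a restatement of the continuity condition of \cite{A}. Any family of pairs $l_\var,r_\var\colon R_\var\to X$ with coherent connecting morphisms is called a \emph{basic diagram}.

\begin{defi}
A morphism $f\colon X\to Y$ is \emph{compatible} with a basic diagram if $d(f\cdot l_\var,f\cdot r_\var)\le\var$ for all $\var$. A \emph{colimit map} is a compatible morphism $q\colon X\to Q$ through which all compatible morphisms factorize, and such that $d(g,h)=d(g\cdot q,h\cdot q)$ for all $g,h\colon Q\to Y$. Colimit maps of basic diagrams are called \emph{subregular epimorphisms}.
\end{defi}

In a category with metric kernels each subregular epimorphism is a colimit map of its own kernel diagram \cite[Lemma 3.24]{A}.

\begin{defi}\label{D:gen}
Let $G$ be an object of $\ck$, and put $U=\ck(G,-)\colon\ck\to\Met$.

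(1) The \emph{tensor} of $G$ with a space $P$ is an object $P\otimes G$ with a nonexpanding map $\eta\colon P\to U(P\otimes G)$ having two properties. Every nonexpanding map $a\colon P\to UY$ equals $U\hat a\cdot\eta$ for a unique $\hat a\colon P\otimes G\to Y$, and
\begin{equation}\label{e:ten}
d(\hat a,\hat b)=d(a,b)\quad\text{for all } a,b\colon P\to UY.
\end{equation}
Tensors with sets are the \emph{copowers}.

(2) $G$ is \emph{abstractly finite} if each morphism from $G$ into a copower of $G$ factorizes through a finite subcopower. It is a \emph{subregular projective} if $U$ takes subregular epimorphisms to surjections.

(3) $G$ is a \emph{strong generator} if $U$ reflects isomorphisms. It is a \emph{subregular generator} if it has all tensors and each $\widehat{\id}\colon UX\otimes G\to X$ is a subregular epimorphism.
\end{defi}

\begin{theorem}[{\cite[Thm.~5.10]{A}}]\label{T:old}
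The categories equivalent to $1$-basic varieties are those which have

{\rm(1)} reflexive coequalizers,

{\rm(2)} effective subcongruences, and

{\rm(3)} an abstractly finite, subregularly projective subregular generator.
\end{theorem}

In our results it makes no difference whether tensors and copowers are understood in the ordinary or in the enriched sense:

\begin{lemma}\label{L:ten}
In a category with metric kernels, \eqref{e:ten} follows from the existence and uniqueness of the morphisms $\hat a$.
\end{lemma}

\begin{proof}
Clearly $d(a,b)\le d(\hat a,\hat b)$. Let $\var=d(a,b)$ be finite, and let $l,r\colon R\to Y$ be the $\var$-kernel pair of $\id_Y$. There is a map $c\colon P\to UR$ with $a=Ul\cdot c$ and $b=Ur\cdot c$. It is nonexpanding because $R$ is a relation. Then $\hat a=l\cdot\hat c$ and $\hat b=r\cdot\hat c$, whence $d(\hat a,\hat b)\le d(l,r)\le\var$.
\end{proof}

\section{Arities and Contexts}

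We now introduce the varieties to be characterized, and describe them by closure properties.

\begin{assump}\label{A:type}
From now on a \emph{type} $(\Spc,\lambda,\ca,\cc)$ is given:

(1) $\Spc$ is either $\Met$ or $\CMet$, and $\lambda$ is an infinite regular cardinal.

(2) $\ca\subseteq\cc$ are essentially small classes of metric spaces, called \emph{arities} and \emph{contexts}. Both contain the singleton space, and both are closed under isomorphisms and under coproducts of fewer than $\lambda$ spaces.

(3) Every arity has fewer than $\lambda$ points. If $\Spc=\CMet$, all arities are discrete.
\end{assump}

\begin{nota}
Let $S$ be a subset of a space $X\in\Spc$. We write $\overline S$ for the closure of $S$ if $\Spc=\CMet$, and for $S$ itself if $\Spc=\Met$. We say that $S$ \emph{fills} $X$ if $\overline S=X$. For a coproduct $P=\coprod_{i\in I}M_i$ and $J\subseteq I$ we put $P_J=\coprod_{i\in J}M_i$. A nonempty $P_J$ is a retract of $P$: map the remaining summands to one point.
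\end{nota}

\begin{defi}
A \emph{signature} $\Sigma$ is a set of symbols $\sigma$, each having an arity $M\in\ca$. An \emph{algebra} is a space $A\in\Spc$ with nonexpanding operations
$$\sigma_A\colon[M,A]\to A.$$
\emph{Homomorphisms} are the nonexpanding maps $h\colon A\to B$ with $h(\sigma_A(a))=\sigma_B(h\cdot a)$. With the supremum metric on hom-sets we get a category $\Sigma$-$\Spc$. A \emph{subalgebra} is a subspace $S=\overline S$ closed under the operations. Products are formed coordinatewise. Classes of algebras are always taken to be closed under isomorphisms, and are viewed as full subcategories.
\end{defi}

\begin{remark}\label{R:alg}
(1) If a subset $S$ of an algebra is closed under the operations, then $\overline S$ is a subalgebra. Indeed, for a discrete arity $M$ the space $[M,S]$ is dense in $[M,\overline S]$.

(2) For every homomorphism $h\colon A\to B$ and $\var\in[0,\infty]$ the set
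$$D_\var(h)=\{(x,y);\ d(h(x),h(y))\le\var\}$$
is a subalgebra of $A\times A$, since the operations of $B$ are nonexpanding. With its projections it is the $\var$-kernel pair of $h$. Thus a class closed under subalgebras and \emph{squares} $A\times A$ has metric kernels.

(3) The hom-spaces of $\Sigma$-$\Spc$ lie in $\Spc$, being closed subspaces of $[A,B]$.
\end{remark}

\begin{defi}
(1) \emph{Terms} over a space $C$ are generated as follows: points of $C$ are terms, and $\sigma(t_m)_{m\in M}$ is a term whenever $\sigma$ has arity $M$ and all $t_m$ are terms. They form a set, and each term contains fewer than $\lambda$ variables.

(2) A nonexpanding map $a\colon C\to A$ into an algebra extends to a partial map $a^\sharp$ on terms. The value of $\sigma(t_m)$ is defined iff all $a^\sharp(t_m)$ are defined and $b\colon m\mapsto a^\sharp(t_m)$ is nonexpanding; it then equals $\sigma_A(b)$.

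(3) An \emph{equation} is an expression $C\vdash s=_\var t$, where $C\in\cc$ and $s,t$ are terms over $C$. It holds in $A$ if for each nonexpanding $a\colon C\to A$ the values $a^\sharp(s)$ and $a^\sharp(t)$ are defined and have distance at most $\var$.

(4) A \emph{variety} (of the given type) is the class of all $\Sigma$-algebras in which a given set of equations holds.
\end{defi}

\begin{exs}\label{E:types}
In (1)--(3) we have $\lambda=\aleph_0$, and the arities are the finite sets. All terms are then defined.

(1) For $\Spc=\Met$ and $\cc=\ca$ we get the \emph{$1$-basic varieties}.

(2) Given a cardinal $c\ge2$, let $\cc_c$ consist of the finite coproducts of spaces with fewer than $c$ points. The varieties for $\Spc=\Met$ and $\cc=\cc_c$ are called \emph{$c$-varieties}, see \cite{MU,JMU}. The case $c=2$ is (1). For infinite $c$ these are the \emph{$c$-basic varieties} of \cite{MPP17}, with real numbers admitted as bounds.

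(3) For $\Spc=\CMet$ and $\cc=\ca$ we get the \emph{varieties of complete quantitative algebras} \cite{MPP16,A2}. Their $c$-basic version is given by $\cc=\cc_c$.

(4) Let $\Spc=\Met$, $\lambda=\aleph_1$, and let $\ca=\cc$ consist of the countable spaces. Theories of this kind are studied in \cite{FMS,MGR}.
\end{exs}

\begin{defi}
Let $\cx$ be $\ca$ or $\cc$. A nonexpanding map $e\colon X\to Y$ is an \emph{$\cx$-cover} if every nonexpanding map $M\to Y$ with $M\in\cx$ factorizes through $e$ in $\Met$. A class of algebras is \emph{closed under $\cx$-covers} if it contains $B$ whenever it contains $A$ and some homomorphism $A\to B$ is an $\cx$-cover.
\end{defi}

\begin{remark}\label{R:cov}
(1) Every $\cc$-cover is an $\ca$-cover, and every $\ca$-cover is surjective. If $g\cdot f$ is an $\cx$-cover, so is $g$.

(2) Every space $Y$ has an $\cx$-cover $P\to Y$ where $P$ is a coproduct of spaces in $\cx$. Take one summand for each nonexpanding map $M\to Y$, with $M$ ranging over a set of representatives of $\cx$.

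(3) Let a homomorphism $e\colon A\to B$ be an $\ca$-cover. If $k\colon B\to B'$ is nonexpanding and $k\cdot e$ is a homomorphism, then so is $k$. Indeed, each $b\colon M\to B$ has the form $e\cdot a$, and
$$k(\sigma_B(b))=k\cdot e(\sigma_A(a))=\sigma_{B'}(k\cdot b).$$

(4) Such a homomorphism $e$ is a colimit map of its kernel diagram. Indeed, a compatible homomorphism $g$ fulfils $d(g(x),g(y))\le d(e(x),e(y))$, thus $g=k\cdot e$ with $k$ nonexpanding, and (3) applies. Precomposition with $e$ preserves distances because $e$ is surjective.
\end{remark}

An algebra $W\in\cw$ with a nonexpanding map $\eta\colon P\to W$ is \emph{free} on $P$ in the class $\cw$ if every nonexpanding map from $P$ into an algebra of $\cw$ extends along $\eta$ to a unique homomorphism.

\begin{lemma}\label{L:free}
Let $\cw$ be closed under subalgebras.

{\rm(1)} If $\eta\colon P\to W$ is free in $\cw$, then no proper subalgebra of $W$ contains $\eta[P]$, and $d(f,g)=d(f\cdot\eta,g\cdot\eta)$ for all homomorphisms $f,g\colon W\to A$.

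{\rm(2)} If $\cw$ is also closed under products, it has free algebras on all spaces.
\end{lemma}

\begin{proof}
(1) Let $m\colon S\hookrightarrow W$ be a subalgebra containing $\eta[P]$. Extend $\eta\colon P\to S$ to $h\colon W\to S$. Then $m\cdot h=\id$, so $S=W$. Apply this to the subalgebra of all $w$ with $d(f(w),g(w))\le d(f\cdot\eta,g\cdot\eta)$.

(2) The subalgebra generated by $a\colon P\to A$ is $\overline S$, where $S$ is the set of values of $a^\sharp$. Its cardinality has a bound independent of $A$. Thus the maps $a\colon P\to A$ generating an algebra $A\in\cw$ have a set of representatives. They induce a map of $P$ into the product of their codomains, and the subalgebra it generates is free.
\end{proof}

Consequently, if $G$ is free on one generator in such a class, we can identify the hom-space $\cw(G,A)$ with the space $A$. The free algebra on $P$ is then the tensor $P\otimes G$.

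\begin{prop}\label{P:birk}
Let $\cw$ be closed under subalgebras and $\cc$-covers. If it has free algebras on all coproducts of contexts, then it is a variety.
\end{prop}

\begin{proof}
Let $A$ satisfy all equations holding throughout $\cw$. We prove that $A\in\cw$. Choose a $\cc$-cover $p\colon P\to A$ where $P=\coprod_{i\in I}C_i$ is a coproduct of contexts, and let $\eta\colon P\to W$ be free in $\cw$. The set $W_0$ of values of $\eta^\sharp$ is closed under the operations. It fills $W$ by Remark \ref{R:alg}(1) and Lemma \ref{L:free}.

(1) If $\eta^\sharp(s)$ and $\eta^\sharp(t)$ are defined and have distance at most $\var$, then the same is true of $p^\sharp(s)$ and $p^\sharp(t)$.

To see this, choose $J\subseteq I$ of power less than $\lambda$ such that $P_J$ contains the variables of $s$ and $t$, and is nonempty unless $P$ is empty. Then $P_J$ is a context and a retract of $P$. Every nonexpanding map $a\colon P_J\to B$ with $B\in\cw$ thus extends to $P$, and further to a homomorphism $g\colon W\to B$. Homomorphisms preserve definedness and values of terms. Hence $a^\sharp(s)=g(\eta^\sharp(s))$ and $a^\sharp(t)=g(\eta^\sharp(t))$ are defined and have distance at most $\var$. Therefore $P_J\vdash s=_\var t$ holds in $\cw$, and so it holds in $A$.

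(2) By (1), the rule $h(\eta^\sharp(t))=p^\sharp(t)$ defines a nonexpanding map $h\colon W_0\to A$. It preserves the operations: given a nonexpanding $b\colon M\to W_0$, choose terms with $b(m)=\eta^\sharp(t_m)$; then
$$h(\sigma_W(b))=p^\sharp(\sigma(t_m))=\sigma_A(h\cdot b).$$
If $\Spc=\CMet$, extend $h$ to $W$ by continuity. The extension preserves the operations since $[M,W_0]$ is dense in $[M,W]$. In both cases we get a homomorphism $h\colon W\to A$ with $h\cdot\eta=p$. It is a $\cc$-cover because $p$ is, so $A\in\cw$.
\end{proof}

\begin{birk}\label{T:birk}
A class in $\Sigma$-$\Spc$ is a variety iff it is closed under products, subalgebras and $\cc$-covers.
\end{birk}

\begin{proof}
Sufficiency follows from Lemma \ref{L:free} and Proposition \ref{P:birk}. For necessity, observe by induction that a term is defined in a subalgebra iff it is defined in the whole algebra, and it is defined in a product iff it is defined in each coordinate, with the corresponding values. Finally, if a homomorphism $e\colon A\to B$ is a $\cc$-cover, then each interpretation of a context in $B$ has the form $e\cdot a$. Thus equations holding in $A$ hold in $B$.
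\end{proof}

In particular, a class of complete quantitative algebras closed under products, closed subalgebras and surjective homomorphic images is a variety. This answers the open problem in \cite[Section 3]{A2}, where closure under all dense images is assumed.

\section{Liftable Subcongruences and Varietal Generators}

Here we introduce the generators appropriate for the given type, and prove that they yield full embeddings into categories of algebras. Throughout this section $\ck$ is a category whose hom-spaces lie in $\Spc$, $G$ is an object of $\ck$, and $U=\ck(G,-)$.

\begin{nota}
A subcongruence $R$ on $X$ defines the pseudometric
$$\varrho_R(x,y)=\inf\{\var;\ x\mathrel{R_\var}y\}$$
on $UX$. We have $\varrho_R\le d$, and $\varrho_R(x,y)\le\var$ iff $x\mathrel{R_\var}y$. Identify points of distance $0$, and in case $\Spc=\CMet$ complete the resulting space. This yields a space of $\Spc$ and a nonexpanding map, denoted by
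$$c_R\colon UX\to UX/R.$$
\end{nota}

\begin{defi}
A subcongruence $R$ is \emph{$\cx$-liftable} (with respect to $G$) if $c_R$ is an $\cx$-cover.
\end{defi}

\begin{remark}\label{R:lift}
(1) For $\Spc=\Met$ this means the following. Given $M\in\cx$ and morphisms $x_m\colon G\to X$ ($m\in M$) with $\varrho_R(x_m,x_n)\le d(m,n)$, there exist $y_m\colon G\to X$ with
$$x_m\mathrel{R_0}y_m\quad\text{and}\quad d(y_m,y_n)\le d(m,n).$$
If the spaces in $\cx$ are discrete, all subcongruences are $\cx$-liftable.

(2) For $\Spc=\CMet$ one requires in addition that $\varrho_R$ be complete.

(3) If $R$ is the kernel diagram of $f\colon X\to Y$, then $\varrho_R(x,y)=d(f\cdot x,f\cdot y)$. Thus $c_R$ is the codomain restriction of $Uf$ to $\overline{Uf[UX]}$.
\end{remark}

\begin{defi}\label{D:vg}
The object $G$ is an \emph{$\ca$-varietal generator} if:

(G1) It is a strong generator.

(G2) For each coproduct $P=\coprod_{i\in I}M_i$ of arities the tensor $P\otimes G$ exists. Moreover, $U(P\otimes G)$ is filled by the morphisms which factorize through the canonical morphism $P_J\otimes G\to P\otimes G$ for some $J\subseteq I$ of power less than $\lambda$.

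(G3) Every $\ca$-liftable kernel diagram has a colimit map $q$, and $Uq$ is surjective.
\end{defi}

\begin{prop}\label{P:nec}
In a class $\cw$ closed under products and subalgebras, the free algebra $G$ on one generator is an $\ca$-varietal generator with all tensors.
\end{prop}

\begin{proof}
By Lemma \ref{L:free} all tensors exist and $U$ is the forgetful functor. So (G1) is clear.

(G2) is trivial for $P=\emptyset$. Otherwise consider the sets $J$ of power less than $\lambda$ with $P_J\ne\emptyset$. Each $P_J\otimes G\to P\otimes G$ is a split monomorphism, hence an isometric embedding, and its image is a subalgebra $S_J$. Fewer than $\lambda$ of these subalgebras always lie in a single one. Since arities have fewer than $\lambda$ points, $\bigcup S_J$ is closed under the operations. It contains $\eta[P]$, thus it fills $P\otimes G$.

(G3) Let the kernel diagram of $f\colon A\to B$ be $\ca$-liftable. Then the codomain restriction $q\colon A\to S=\overline{f[A]}$ is an $\ca$-cover. The subspace $S$ is a subalgebra, because each $b\colon M\to S$ has the form $q\cdot a$, and $\sigma_B(b)=f(\sigma_A(a))$. Hence $q$ is a surjective morphism of $\cw$. It is the desired colimit map by Remark \ref{R:cov}(4).
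\end{proof}

\begin{lemma}\label{L:sub}
Let $\cw$ be a class of algebras whose forgetful functor is represented by $G\in\cw$, and let $R$ be a subcongruence on $A$ in $\cw$. Then $\langle l_\var,r_\var\rangle$ maps $R_\var$ isometrically onto $\{(x,y);\ \varrho_R(x,y)\le\var\}\subseteq A\times A$. For $\sigma$ of arity $M$ and $a,b\in[M,A]$ we have
\begin{equation}\label{e:op}
\varrho_R(\sigma_A(a),\sigma_A(b))\le\sup_{m\in M}\varrho_R(a(m),b(m)).
\end{equation}
\end{lemma}

\begin{proof}
The first statement is the definition of a relation, applied to $S=G$. If the supremum is a finite number $\var$, we thus get a nonexpanding map $c\colon M\to R_\var$ with $a=l_\var\cdot c$ and $b=r_\var\cdot c$. The element $\sigma_{R_\var}(c)$ is mapped to $(\sigma_A(a),\sigma_A(b))$.
\end{proof}

\begin{prop}\label{P:eff}
Let $\cw$ be closed under subalgebras and squares, and let $G$ be free on one generator in $\cw$. Then $\cw$ is closed under $\cc$-covers iff all $\cc$-liftable subcongruences in $\cw$ are effective.
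\end{prop}

\begin{proof}
(1) Let $\cw$ be closed under $\cc$-covers, and let $R$ be a $\cc$-liftable subcongruence on $A$. Since $c_R\colon A\to A/R$ is an $\ca$-cover, \eqref{e:op} shows that
$$\sigma_{A/R}(c_R\cdot a)=c_R(\sigma_A(a))$$
defines nonexpanding operations on $A/R$. Then $c_R$ is a homomorphism and a $\cc$-cover, so $A/R\in\cw$. By Lemma \ref{L:sub}, $R_\var$ is isomorphic to $D_\var(c_R)$ over $A\times A$. Thus $R$ is effective.

(2) Conversely, let a homomorphism $h\colon A\to B$ with $A\in\cw$ be a $\cc$-cover. The algebras $D_\var(h)$ lie in $\cw$ and form a subcongruence $R$ there. Its map $c_R$ is $h$, up to isomorphism. So $R$ is $\cc$-liftable, and hence it is the kernel diagram of some $f\colon A\to A'$ in $\cw$. This means that $d(f(x),f(y))=d(h(x),h(y))$ for all $x,y$. Therefore $f=k\cdot h$ for an isometric embedding $k\colon B\to A'$, which is a homomorphism by Remark \ref{R:cov}(3). Thus $B$ is isomorphic to a subalgebra of $A'$.
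\end{proof}

\begin{theorem}\label{T:emb}
Let $\ck$ have metric kernels and an $\ca$-varietal generator $G$. Then there is a signature $\Sigma$ such that $U$ lifts to an equivalence $E$ between $\ck$ and a class in $\Sigma$-$\Spc$ closed under subalgebras and squares.
\end{theorem}

\begin{proof}
Let $M$ range over a set of representatives of $\ca$. The symbols of arity $M$ are the morphisms $\sigma\colon G\to M\otimes G$. The algebra $EX$ is the space $UX$ with the operations
$$\sigma_{EX}(a)=\hat a\cdot\sigma\qquad(a\colon M\to UX).$$
They are nonexpanding by \eqref{e:ten}. For $f\colon X\to Y$ the map $Ef=Uf$ is a homomorphism, because $f\cdot\hat a=\widehat{Uf\cdot a}$.

(a) Let $q$ be a colimit map of the kernel diagram $R$ of $f$, and write $f=m\cdot q$. Then
\begin{equation}\label{e:ker}
d(q\cdot x,q\cdot y)=d(f\cdot x,f\cdot y)\quad\text{for all }x,y\in UX.
\end{equation}
Indeed, the inequality $\ge$ follows from $f=m\cdot q$. If the right-hand side is a finite number $\var$, then $x\mathrel{R_\var}y$, and compatibility of $q$ yields $\le$.

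If $R$ is $\ca$-liftable, then $q$ exists and $Uq$ is surjective. By \eqref{e:ker}, $Um$ is then an isometric embedding with the same image as $Uf$.

(b) For every object $X$ choose an $\ca$-cover $p\colon P\to UX$ where $P$ is a coproduct of arities, and put $e=\hat p\colon P\otimes G\to X$. Since $Ue\cdot\eta=p$, the map $Ue$ is an $\ca$-cover. So the kernel diagram of $e$ is $\ca$-liftable. In the factorization $e=m\cdot q$ of (a) the map $Um$ is invertible, hence so is $m$ by (G1). Thus $e$ is a colimit map of its kernel diagram.

(c) $E$ preserves distances of morphisms. For $f,g\colon X\to Y$ we get from (b), \eqref{e:ten} and the surjectivity of $p$ that
$$d(f,g)=d(f\cdot e,g\cdot e)=d(Uf\cdot p,Ug\cdot p)=d(Ef,Eg).$$

(d) If $P$ is a coproduct of arities, no proper subalgebra of $E(P\otimes G)$ contains $\eta[P]$. Indeed, each $P_J$ in (G2) is an arity. So a morphism factorizing through $P_J\otimes G$ has the form
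$$\widehat{\eta\cdot j}\cdot\sigma=\sigma_{E(P\otimes G)}(\eta\cdot j)$$
for some symbol $\sigma$ of arity $M$ and some $j\colon M\to P$. These elements fill $E(P\otimes G)$.

It follows that every homomorphism $k\colon E(P\otimes G)\to EY$ equals $Eg$ for $g=\widehat{k\cdot\eta}$, since $k$ and $Eg$ agree on a subalgebra containing $\eta[P]$.

(e) $E$ is full. Let $h\colon EX\to EY$ be a homomorphism, and let $e$ be as in (b), with the kernel diagram $(l_\var,r_\var)$. By (d) there is $g$ with $Eg=h\cdot Ee$. Using (c), we get
$$d(g\cdot l_\var,g\cdot r_\var)=d\big(h\cdot E(e\cdot l_\var),h\cdot E(e\cdot r_\var)\big)\le d(e\cdot l_\var,e\cdot r_\var)\le\var.$$
Thus $g=f\cdot e$ for some $f\colon X\to Y$. Since $Ee$ is surjective, $Ef=h$.

(f) Subalgebras. Given a subalgebra $S$ of $EY$, choose an $\ca$-cover $p\colon P\to S$ where $P$ is a coproduct of arities, and put $f=\hat p\colon P\otimes G\to Y$. The preimage of $S$ under $Ef$ is a subalgebra containing $\eta[P]$. By (d), $Ef$ takes all its values in $S$. Its codomain restriction to $S$ is an $\ca$-cover, because $p$ is. As $S=\overline S$, the kernel diagram of $f$ is $\ca$-liftable. Now (a) yields $m\colon Q\to Y$ such that $Em$ is an isometric embedding with image $S$. Hence $S\cong EQ$.

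(g) Squares. The $\infty$-kernel pair $l,r\colon X\times X\to X$ yields a homomorphism $\langle El,Er\rangle\colon E(X\times X)\to EX\times EX$ which is a bijective isometry.
\end{proof}

\section{The Characterization of Varieties}

We are ready to prove the main result, and to spell out its instances for the types in Examples \ref{E:types}.

\begin{theorem}\label{T:main}
A category with hom-spaces in $\Spc$ is equivalent to a variety of type $(\Spc,\lambda,\ca,\cc)$ iff it has metric kernels and an $\ca$-varietal generator $G$ such that

{\rm(1)} $P\otimes G$ exists for every coproduct $P$ of contexts, and

{\rm(2)} all $\cc$-liftable subcongruences are effective.
\end{theorem}

\begin{proof}
Necessity. A variety is closed under products, subalgebras and $\cc$-covers (Theorem \ref{T:birk}). Apply Remark \ref{R:alg}(2) and Propositions \ref{P:nec} and \ref{P:eff}.

Sufficiency. Theorem \ref{T:emb} yields an equivalence $E\colon\ck\to\cw$ lifting $\ck(G,-)$, where $\cw$ is closed under subalgebras and squares. Whenever $P\otimes G$ exists, its universal property says that $E(P\otimes G)$ is free on $P$ in $\cw$. In particular, $EG$ is free on one generator. By (2) and Proposition \ref{P:eff}, $\cw$ is closed under $\cc$-covers. By (1) it has free algebras on all coproducts of contexts. So it is a variety by Proposition \ref{P:birk}.
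\end{proof}

\begin{corollary}\label{C:one}
A category is equivalent to a $1$-basic variety iff it has

{\rm(1)} metric kernels and colimits of kernel diagrams,

{\rm(2)} effective subcongruences, and

{\rm(3)} an abstractly finite, subregularly projective strong generator having copowers in the underlying ordinary category.
\end{corollary}

Indeed, for this type all subcongruences are liftable. So (G3) says that kernel diagrams have colimits and $G$ is a subregular projective. By Lemma \ref{L:ten}, (G2) says that $G$ has ordinary copowers and is abstractly finite.

\begin{remark}
The assumptions of Theorem \ref{T:old} imply the above ones. They yield all weighted limits and colimits \cite[Cor.~4.11]{A}. Moreover, the generator is strong. For if $f\colon X\to Y$ has $Uf$ invertible, then $f$ is an isometric embedding \cite[Rem.~4.8]{A} through which the subregular epimorphism $UY\otimes G\to Y$ factorizes, so $f$ is invertible \cite[Prop.~4.12]{A}.
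\end{remark}

The reading of (G2) and (G3) just given does not depend on $\cc$. We thus also get the following.

\begin{corollary}\label{C:basic}
A category is equivalent to a $c$-variety (for infinite $c$: to a $c$-basic variety) iff it has

{\rm(1)} metric kernels and colimits of kernel diagrams, and

{\rm(2)} an abstractly finite, subregularly projective strong generator with tensors for which all $\cc_c$-liftable subcongruences are effective.
\end{corollary}

For complete algebras subregular projectivity is too much to ask. In $\CMet$ the inclusion of the discrete space of rationals into $\mathbb R$ is a subregular epimorphism, so no nonempty space is a subregular projective. Approximate versions of Lawvere's conditions are the right ones:

\begin{corollary}\label{C:complete}
A category with complete hom-spaces is equivalent to a variety of complete quantitative algebras iff it has metric kernels, colimits of kernel diagrams, effective subcongruences, and a strong generator $G$ with copowers such that

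{\rm(1)} $\ck(G,-)$ takes subregular epimorphisms to maps with a dense image, and

{\rm(2)} each morphism from $G$ into a copower of $G$ is a limit of morphisms factorizing through finite subcopowers.
\end{corollary}

\begin{proof}
Sufficiency. Condition (2) is (G2), so only (G3) needs a proof. Let $q$ be a colimit map of an $\ca$-liftable kernel diagram $R$. By \eqref{e:ker} the image of $Uq$ is isometric to the complete space $UX/R$. It is dense by (1), hence $Uq$ is surjective.

Necessity. Let $R$ be any subcongruence on an algebra $A$ of the variety. By \eqref{e:op} the operations descend to the dense subspace $c_R[A]$ of $A/R$, and they extend to $A/R$ by continuity. The defining equations have finite discrete contexts, so they hold for interpretations in $c_R[A]$, and by continuity in $A/R$. By Lemma \ref{L:sub}, $R$ is the kernel diagram of the homomorphism $c_R$.

A homomorphism compatible with $R$ induces a nonexpanding map on $c_R[A]$ preserving the operations, and this extends to a homomorphism on $A/R$. Precomposition with $c_R$ preserves distances, by density. Thus $c_R$ is a colimit map of $R$, which also proves (1). The remaining conditions follow from Proposition \ref{P:nec}.
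\end{proof}

\begin{corollary}
A category with hom-spaces in $\Spc$ is equivalent to a class of algebras closed under products and subalgebras iff it has (conical) products, metric kernels and an $\ca$-varietal generator.
\end{corollary}

This follows from Proposition \ref{P:nec} and Theorem \ref{T:emb}, since $E$ preserves products.

\section{Applications and Counter-Examples}

We first show that, for discrete arities, a change of the signature never allows one to use smaller contexts. For the classical counterpart see Bankston \cite{Ba}.

\begin{theorem}\label{T:inv}
Let $\Spc=\Met$, and let all arities be discrete. If a class $\cw\subseteq\Sigma$-$\Met$ closed under products and subalgebras is equivalent to a variety of the given type (in any signature), then it is itself such a variety.
\end{theorem}

\begin{proof}
By Theorem \ref{T:main}, $\cw$ has an $\ca$-varietal generator $H$ such that the subcongruences $\cc$-liftable with respect to $H$ are effective. Let $G$ be free on one generator in $\cw$. In view of Proposition \ref{P:eff} and Theorem \ref{T:birk}, it is sufficient to prove that a subcongruence $R$ on $X$ which is $\cc$-liftable with respect to $G$ is so with respect to $H$. We use Remark \ref{R:lift}(1).

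Let $I$ be the underlying set of $H$. The canonical homomorphism $e\colon I\otimes G\to H$ is surjective, thus a colimit map of its kernel diagram (Remark \ref{R:cov}(4)). By (G3) for $H$ there is $s$ with $e\cdot s=\id_H$.

Let $C$ be a context, and let $x_m\colon H\to X$ ($m\in C$) fulfil $x_m\mathrel{R_{d(m,n)}}x_n$ whenever $d(m,n)$ is finite. For each $i\in I$, liftability with respect to $G$ yields elements $y_{m,i}\in X$ with
$$\varrho_R(x_m(i),y_{m,i})=0\quad\text{and}\quad d(y_{m,i},y_{n,i})\le d(m,n).$$
Let $y_m\colon I\otimes G\to X$ extend $i\mapsto y_{m,i}$. Then $d(y_m,y_n)\le d(m,n)$. Since $I\otimes G$ is free on the set $I$, we also have $(x_m\cdot e)\mathrel{R_0}y_m$. Thus the morphisms $y_m\cdot s\colon H\to X$ form the required lifting.
\end{proof}

\begin{example}\label{E:kant}
The Kantorovich distance is axiomatized in \cite{MPP16} by adding to the equations for convex combinations $+_p$ the condition
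$$d(x+_px',\,y+_py')\le p\,d(x,y)+(1-p)\,d(x',y')\qquad(0<p<1).$$
This gives a $3$-variety containing $[0,1]$. It is not closed under surjective images: for the metric $\min\{|x-y|,\frac12\}$ the operations remain nonexpanding, but the condition fails for $p=\frac12$, $y=1$ and $x=x'=y'=0$. Hence it is not equivalent to a $1$-basic variety.
\end{example}

\begin{corollary}\label{C:strict}
Consider two types with $\Spc=\Met$, $\lambda=\aleph_0$ and discrete arities, having the classes of contexts $\cc$ and $\cd$. Suppose that $\cc$ consists of finite spaces. The following are equivalent:

{\rm(1)} Every variety with contexts in $\cc$ is equivalent to a variety with contexts in $\cd$.

{\rm(2)} Every space in $\cc$ is a retract of a coproduct of spaces in $\cd$.

\noindent In particular, for each finite $c\ge2$ some $(c+1)$-variety is not equivalent to any $c$-variety.
\end{corollary}

\begin{proof}
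If (2) holds, all $\cd$-covers are $\cc$-covers, and Theorem \ref{T:birk} yields (1).

Let (2) fail for $M=\{1,\dots,n\}\in\cc$; then $n\ge1$. Choose a $\cd$-cover $p\colon P\to M$ where $P$ is a coproduct of spaces in $\cd$. It does not split. Let $Z=\{z_0,z_1\}$, where $d(z_0,z_1)>0$ is finite and smaller than all nonzero distances in $M$. Put
$$e=p+\id_Z\colon\ A=P+Z\to B=M+Z.$$
This is a $\cd$-cover. Indeed, given $g\colon D\to B$, make it constant with a value in $M$ on $g^{-1}[Z]$, lift the result through $p$, and then restore the original values on $g^{-1}[Z]$.

Define $n$-ary operations on $B$: $\sigma_B$ is constant with value $z_0$, and $\tau_B$ has the value $z_1$ at $(1,\dots,n)$ and $z_0$ elsewhere. They are nonexpanding. So are the operations $\sigma_A=\sigma_B\cdot e^n$ and $\tau_A=\tau_B\cdot e^n$, with values in $Z\subseteq A$, and $e$ is a homomorphism. The equation
$$M\vdash\sigma(1,\dots,n)=_0\tau(1,\dots,n)$$
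fails in $B$. It holds in $A$, since an interpretation violating it would split $p$. Thus the variety it presents is not closed under $\cd$-covers, and (1) fails by Theorem \ref{T:inv}.

For the last statement take the space of $c$ points with all nonzero distances equal to $1$.
\end{proof}

A monad is called \emph{$\aleph_0$-basic} if it is the free-algebra monad of a variety with finite discrete arities and finite contexts. On ultrametric spaces these monads are characterized by preserving surjections and directed colimits of split monomorphisms \cite{A3}. The introduction of \cite{A2} asks whether this is also true on $\Met$ or $\CMet$. On $\CMet$ one has to replace surjections by maps with a dense image: the Hausdorff monad of compact subsets is $1$-basic (see \cite{A2}), yet it does not preserve the surjection onto $[0,1]$ from its underlying set. Even so, the answer is negative in both cases.

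\begin{example}\label{E:monad}
A \emph{$\delta$-chain} is a finite sequence of points in which neighbours have distance at most $\delta$. Let $\cw$ consist of the spaces in $\Spc$ with the following property: whenever $d(x,y)>2r$ for a real number $r\ge0$, there is $\delta>0$ such that no $\delta$-chain starts within distance $r$ of $x$ and ends within distance $r$ of $y$.

This class contains all coproducts of finite spaces, but not $[0,1]$. As a class of algebras of the empty signature it is closed under subalgebras. It is also closed under products: use a coordinate in which the distance exceeds $2r$. Let $T$ be its free-algebra monad on $\Spc$. By Lemma \ref{L:free}, $T$ is enriched and the image of the unit fills $TX$. So $T$ preserves surjections if $\Spc=\Met$, and maps with a dense image if $\Spc=\CMet$.

(1) $T$ preserves directed colimits of split monomorphisms. The reflector into $\cw$ preserves colimits and split monomorphisms, so it suffices to show that $\cw$ is closed under these colimits. Such a colimit $X$ is filled by a directed union of subspaces $X_i\in\cw$, where $X_i$ is a retract of $X_j$ for $i\le j$.

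Given $d(x,y)>2r$ in $X$, choose $\theta>0$ with $d(x,y)>2r+6\theta$, and points $x',y'$ in some $X_i$ within distance $\theta$ of $x$ and $y$, respectively. Then $d(x',y')>2(r+2\theta)$. Take the number $\delta$ which works in $X_i$ for $x'$, $y'$ and $r+2\theta$. Suppose that a $\delta/3$-chain in $X$ starts within distance $r$ of $x$ and ends within distance $r$ of $y$. By moving each of its points by at most $\min\{\theta,\delta/3\}$ we get a $\delta$-chain in some $X_j$, $j\ge i$. Its ends are within distance $r+2\theta$ of $x'$ and $y'$. A retraction takes it to such a chain in $X_i$, a contradiction.

(2) $T$ is not $\aleph_0$-basic. Suppose it is isomorphic to the monad of a variety $\cv$ with finite discrete arities and finite contexts. The unit is invertible at finite sets. Hence there are no constants, and each operation symbol acts as one fixed projection throughout $\cv$. Endow every space with these projections. The coproduct $P$ of all finite subspaces of $[0,1]$ fulfils $P\cong TP$, so it lies in $\cv$. The canonical map $P\to[0,1]$ is a homomorphism and a cover with respect to finite spaces. Thus $[0,1]\in\cv$, which makes $[0,1]$ a retract of $T[0,1]\in\cw$. This is a contradiction.
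\end{example}

We next show that neither half of Condition (1) in Corollary \ref{C:one} is superfluous in our main theorem.

\begin{example}\label{E:sharp}
(1) The following category $\ck$ has finite limits and metric kernels, and it satisfies (2) and (3) of Theorem \ref{T:old}. But it is not equivalent to a $1$-basic variety.

Call a space \emph{locally complete} if each point has a complete neighbourhood. This property is inherited by finite products, closed subspaces and open subspaces. Let $\Sigma$ consist of two constants $a$, $b$, and let $\ck\subseteq\Sigma$-$\Met$ consist of the algebras which are locally complete or fulfil $a\ne b$. This class is closed under finite products, closed subalgebras and open subalgebras. So it has finite limits and metric kernels. It contains the free algebras $P+\{a\}+\{b\}$, thus the free algebra $G$ on one generator has tensors and is abstractly finite. By Lemma \ref{L:sub}, each subcongruence $R$ on $A$ is the kernel diagram of the morphism from $A$ to the completion of $A/R$.

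Surjective morphisms are subregular epimorphisms by Remark \ref{R:cov}(4). Conversely, suppose that a subregular epimorphism $q\colon A\to Q$ misses a point $y$. Its codomain restriction to $Q\setminus\{y\}\in\ck$ is compatible with the same diagram, so it factorizes through $q$. The inclusion of $Q\setminus\{y\}$ is then a split epimorphism, which is absurd. Thus $G$ is a subregularly projective subregular generator.

Now consider the inclusion of the discrete space of rationals into $\mathbb R$, with $a=b=0$. A colimit map of its kernel diagram would be surjective. By \eqref{e:ker} its codomain would be $\mathbb Q$ with the usual metric and $a=b$. Since $\mathbb Q$ is not locally complete, that colimit does not exist.

(2) Metric kernels cannot be left out of Theorem \ref{T:main}. In the $1$-basic variety of quantitative $\mathbb Z_4$-modules let $\ck$ consist of the algebras whose underlying module is free. It contains the discrete module $G=\mathbb Z_4$ and its copowers. Given a subcongruence $R$ on $A$ in $\ck$, the module $R_0$ is isomorphic to $A\oplus N$, where $N$ is the kernel of $c_R$. So $N$ is projective. Projective $\mathbb Z_4$-modules are injective and free, hence $A/N$ is free. By Lemma \ref{L:sub} and Remark \ref{R:cov}(4), $c_R$ is a morphism of $\ck$ which has the kernel diagram $R$ and is its colimit map. Thus subcongruences are effective, and $G$ is an $\ca$-varietal generator. However, multiplication by $2$ on $G$ has no $0$-kernel pair, since no free module has $8$ elements.
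\end{example}

\begin{example}
The category of monoids in $\Met$ with respect to the addition metric is not equivalent to a $1$-basic variety \cite[Example 5.13]{A}. In fact it is not equivalent to a variety of any type, because it lacks metric kernels.

Let $A=\mathbb Z_2\times\mathbb Z_2$ carry the Hamming metric, with the unit vectors $e_1,e_2$. Suppose that $l,r\colon R\to A$ is a $1$-kernel pair of $\id_A$. The homomorphism from the discrete monoid $\mathbb Z_2$ taking $1$ to $e_i$ has distance $1$ from the zero homomorphism. So there are $t_1,t_2\in R$ with $l(t_i)=0$ and $r(t_i)=e_i$. Then $l(t_1t_2)=0$ and $r(t_1t_2)=e_1+e_2$ have distance $2$, in contradiction to $d(l,r)\le1$.
\end{example}

\end{document}
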